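\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Jenkins--Serrin problem for prescribed mean curvature]{The Jenkins--Serrin problem for prescribed mean curvature in manifolds with a Killing vector field}
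\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:\E\to M$ be a Killing submersion over a manifold of any dimension $n\geq2$, and let $H$ be a smooth function on $M$. We give necessary and sufficient conditions for the existence of a graph of mean curvature $H$ over a domain $\Omega\subset M$ with values $+\infty$, $-\infty$ and arbitrary continuous data on given parts of $\partial\Omega$, and we prove uniqueness. We assume neither the existence of a subsolution nor any condition at the corners. The boundary may have infinitely many sides and any singular set of zero $(n-1)$-dimensional measure. The domain may be unbounded, provided that its weighted volume grows sublinearly, and an example shows that the theorem fails for linear growth. As a consequence, solvability depends neither on the finite data nor on the bundle curvature. This produces Scherk hypersurfaces in all Heisenberg groups and entire minimal graphs over a class of non-compact bases.
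\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove a Jenkins--Serrin theorem for Killing graphs of prescribed mean curvature in all dimensions. Jenkins and Serrin~\cite{JS} characterized, by inequalities between the lengths of the sides of inscribed polygons, the bounded planar domains that carry a minimal graph with infinite values on some segments of the boundary and continuous values on the remaining convex arcs. Their theorem was extended to $\mathbb H^2\times\R$ by Nelli and Rosenberg~\cite{NR} and then to several other $3$-manifolds. For minimal surfaces over relatively compact domains, the most general result is that of Del Prete, Manzano and Nelli~\cite[Thm.~6.4]{DMN}, which holds in every $3$-dimensional Killing submersion and is our starting point.

Less is known when the mean curvature does not vanish. Spruck~\cite{Spruck} treated constant mean curvature in $\R^3$, and his approach was carried over to product spaces by Hauswirth, Rosenberg and Spruck~\cite{HRS} and Folha and Rosenberg~\cite{FR}; see also Pe\~nafiel~\cite{Pen} for $\mathrm{Nil}_3$. It requires a subsolution to be given in advance. Eichmair and Metzger~\cite{EM} removed this assumption in $M^2\times\R$ when all boundary values are infinite, by a method that also applies to higher-dimensional products. Bounded domains of $\R^n$ were studied by Massari~\cite{Mas}, Giusti~\cite{Giu80} and Tomaini~\cite{Tom} by means of functions of bounded variation. Unbounded domains have been considered mostly over negatively curved surfaces~\cite{CR,GR,MRR,FM,DP}.

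A Killing submersion $\pi:\E\to M$ is a Riemannian submersion having as fibers the orbits of a nowhere vanishing Killing field $\xi$. The length $\mu=\|\xi\|$ is a function on $M$. We let $n=\dim M\geq2$ be arbitrary and prescribe any mean curvature function $H\in\mathcal C^\infty(M)$. Our main result (Theorem~\ref{thm:JS}) says that the Jenkins--Serrin problem over $\Omega\subset M$ is solvable if and only if
\begin{equation}\label{eq:intro}
2\alpha(P)<\gamma(P)+n\int_PH\mu\qquad\text{and}\qquad 2\beta(P)<\gamma(P)-n\int_PH\mu
\end{equation}
for all inscribed polyhedra $P$, with the usual exception for $P=\Omega$ when there are no finite data. Here $\gamma(P)$ is the area of $\partial P$ weighted by $\mu$, and $\alpha(P)$, $\beta(P)$ are the weighted areas of the parts of $\partial P$ where $+\infty$ and $-\infty$ are prescribed. The inequalities are read as limits of truncations when these quantities are infinite.

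The only global hypothesis is that $\Omega$ is \emph{thin}, which means that its singular boundary points and its ends can be cut off at arbitrarily small cost (Definition~\ref{def:thin}). Every relatively compact domain with piecewise regular boundary is thin, so~\cite[Thm.~6.4]{DMN} is contained in the case $n=2$, $H\equiv0$. We single out the following points.
\begin{enumerate}
\item For $n=2$ and finitely many vertices, we obtain the classical statement in terms of polygons for every $H$ and every Killing submersion (Corollary~\ref{coro:dim2}). Finite and infinite values may be mixed and no subsolution is assumed. To our knowledge, this combination is new even for constant $H\neq0$ in a general product $M^2\times\R$. The admissibility hypothesis of~\cite{DMN} on convex corners is not needed either.
\item There is no restriction on the dimension or on the number of sides, and the finite data need not be bounded or integrable.
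\item Thin domains include those of sublinear weighted volume growth, with no assumption on the curvature. This rate is sharp: on a domain of linear area growth, solvability can depend on the finite data (Proposition~\ref{prop:sharp}). We also give a sufficient condition that is valid without thinness. We do not prescribe values on an ideal boundary, as is done in~\cite{MRR,DP}.
\item Over thin domains, the problem is solvable in $\E$ if and only if it is solvable in an associated Riemannian product (Corollary~\ref{coro:transfer}). This gives a partial answer to the question on global minimal sections in~\cite[\S2.1]{DMN}.
\end{enumerate}

The proof in~\cite{DMN} uses minimal sections, solutions with truncated boundary values and curvature estimates for stable surfaces, none of which is available here. We add instead a small capillary term to the equation. This idea is due to Schoen and Yau~\cite{SY}, and was applied to infinite data in~\cite{EM} and to finite data by Zhou~\cite{Zhou}. We also solve the equation \emph{across} the boundary, replacing the three kinds of boundary conditions by sources placed outside $\Omega$. The approximating graphs are then smooth, and one integration by parts shows that any set on which they diverge violates~\eqref{eq:intro}. The observation that such sets minimize a perimeter functional goes back to Miranda~\cite{Mir}, see also~\cite{Giu80}.

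The paper has the following structure. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:conv} contains the interior estimates and Section~\ref{sec:barriers} the barriers; both adapt classical arguments. In Section~\ref{sec:JS} we state the theorem and prove necessity and uniqueness. Existence is proved in Section~\ref{sec:div}. Section~\ref{sec:ex} gives applications and the example showing sharpness.

\section{Preliminaries on Killing submersions}\label{sec:prelim}

Let $\pi:\E\to M$ be a Killing submersion over a Riemannian $n$-manifold, $n\geq2$, not necessarily complete. As in~\cite{DMN}, the flow of $\xi$ is complete and the fibers have infinite length. We fix a smooth global section, which identifies $\E$ with $M\times\R$, $\xi$ with $\partial_t$, and the metric with
\[\df s_M^2+\mu^2(\df t-\langle Z,\cdot\rangle)^2\]
for some smooth vector field $Z$ on $M$. Any $\mu>0$ and any $Z$ can occur. If $n=2$, the curl of $Z$ is $2\tau/\mu$, where $\tau$ is the bundle curvature~\cite{LM}. Integrals are taken with respect to the volume or the $(n-1)$-dimensional Hausdorff measure $\mathcal H^{n-1}$ of $\df s^2_M$. We write $|E|$ for the volume of a set and $\one_E$ for its characteristic function.

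\subsection{The mean curvature of a vertical graph}
Given a function $u$ of class $\mathcal C^2$ on an open subset of $M$, set
\[Gu=\nabla u-Z,\qquad W_u=\sqrt{1+\mu^2\|Gu\|^2},\qquad X_u=\frac{\mu^2Gu}{W_u}.\]
The upward unit normal of the graph $\{t=u\}$ is $N=W_u^{-1}(\mu^{-1}\xi-\mu\,Gu)$, where $Gu$ is lifted horizontally, and its angle function is $\nu=\langle N,\xi\rangle=\mu/W_u$. Its mean curvature $H_u=-\frac1n\Div_\E N$ satisfies
\begin{equation}\label{eq:H}
\Div X_u=n\mu H_u,\qquad\text{with }\|X_u\|<\mu .
\end{equation}
By ellipticity, $H_u(p)\leq H_v(p)$ if $u-v$ has a local maximum at $p$. Since $X_u$ is the derivative of $W_u$ with respect to $\nabla u$, and $W_u$ is strictly convex in $\nabla u$,
\begin{equation}\label{eq:mono}
\langle X_u-X_v,\nabla u-\nabla v\rangle\geq0,\quad\text{with equality only where }\nabla u=\nabla v.
\end{equation}
Moreover, $\langle X_u,Gu\rangle=W_u-W_u^{-1}\geq\mu\|Gu\|-1$. Hence, if $\theta$ is nondecreasing and piecewise $\mathcal C^1$,
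\begin{equation}\label{eq:basic}
\mu\|\nabla(\theta\circ u)\|\leq\langle X_u,\nabla(\theta\circ u)\rangle+\kappa\,\theta'(u)\quad\text{a.e.},\qquad\text{where }\kappa=1+2\mu\|Z\|.
\end{equation}
For $s<t$, we denote by $\theta_{s,t}$ the continuous function equal to $0$ on $(-\infty,s]$, equal to $1$ on $[t,+\infty)$, and affine in between.

\subsection{The mean curvature of a vertical cylinder}
Let $S\subset M$ be a $\mathcal C^2$ hypersurface in the boundary of a region $P$. The signed distance $d$ to $S$, positive in $P$, is $\mathcal C^2$ near $S$. We denote by $H_S$ the mean curvature of $\pi^{-1}(S)$ for the normal pointing into $\pi^{-1}(P)$, so that $n\mu H_S=-\Div(\mu\nabla d)$ on $S$. The Riccati equation along normal geodesics gives, locally uniformly,
\begin{equation}\label{eq:riccati}
-\Div(\mu\nabla d)(x)=n(\mu H_S)(x')+O(|d(x)|),
\end{equation}
where $x'\in S$ is the point nearest to $x$. The first variation of $\int_S\mu$ with outward normal speed $\psi$ is $n\int_S\psi\mu H_S$. If $n=2$, then $2H_S=\mu\widetilde\kappa_g$, where $\widetilde\kappa_g$ is the geodesic curvature in the $\mu$-metric $\mu^2\df s_M^2$, see~\cite[\S2.3]{DMN}.

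\subsection{Sets of finite perimeter}
The weighted perimeter $\Per(E,U)=\int_U\mu|D\one_E|$ is the usual perimeter for the metric $\mu^{2/(n-1)}\df s_M^2$. We say that $E$ is \emph{almost minimizing} in an open set $U$ if there is $\Lambda$ such that $\Per(E,U)\leq\Per(F,U)+\Lambda|E\triangle F|$ whenever $E\triangle F\Subset U$. We will use the following classical facts, see~\cite[Ch.~21--28]{Maggi}, \cite[Thm.~15.5]{Giu84} and, for the Riemannian formulation, \cite[\S2]{Zhou}.

\begin{lemma}\label{lem:reg}
Let $E$ be almost minimizing in $U$. After a modification on a null set, $E\cap U$ is open and $\partial E\cap U$ is the closure in $U$ of its regular part, which is a $\mathcal C^{1,\alpha}$ hypersurface of locally finite area with $E$ on exactly one side. The singular part is closed in $U$, is empty if $n\leq7$, and has Hausdorff dimension at most $n-8$ otherwise. If, near $p\in\partial E\cap U$, the set $E$ lies in a $\mathcal C^2$ domain having $p$ in its boundary, then $p$ is regular.
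\end{lemma}

The last assertion holds because a minimizing cone contained in a half-space is a half-space.

\section{Convergence of graphs}\label{sec:conv}

We begin with an interior gradient estimate by Korevaar's method~\cite{Kor}, see~\cite{DLR} for Killing graphs. We include the proof because the mean curvature will depend on the height.

\begin{lemma}\label{lem:grad}
Let $U\subset M$ be open and $K\subset U$ compact. Let $F\in\mathcal C^\infty(U\times\R)$ satisfy $\partial_tF\geq0$, and $|F|+\|\overline\nabla F\|\leq m$ on $U\times[-m,m]$. If $u\in\mathcal C^\infty(U)$ solves $H_u=F(\cdot,u)$ and $|u|\leq m$, then $W_u$ is bounded on $K$ by a constant that depends only on $m$, $K$, $U$ and the metric of $\E$.
\end{lemma}

\begin{proof}
We denote by $c$ any constant with this dependence, and by $\nabla^\top$ and $\Delta$ the gradient and the Laplacian of the graph. Since $\xi$ is Killing,
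\[\Delta\nu+(\|\mathrm{II}\|^2+\mathrm{Ric}(N,N))\nu=-n\langle\nabla^\top F,\xi\rangle=-n\,\partial_tF+n\nu\langle\overline\nabla F,N\rangle.\]
Fix $\zeta\in\mathcal C_c^\infty(U)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $K$. Then $\Delta\nu\leq c\nu$ over $\supp\zeta$. On the graph, the function $\psi=\zeta+\frac{t-m}{4m}$ satisfies $\psi\leq1$ everywhere, $\psi\geq\frac12$ over $K$, and $\psi\leq0$ where $\zeta=0$. Given $\lambda>0$, the quotient $(e^{\lambda\psi}-1)/\nu$ therefore attains a positive maximum $\ell$ at some point $q$ over $\supp\zeta$. As $e^{\lambda\psi}-1-\ell\nu$ is maximal at $q$, at this point
\[e^{\lambda\psi}(\lambda^2\|\nabla^\top\psi\|^2+\lambda\Delta\psi)\leq\ell\Delta\nu\leq c\,e^{\lambda\psi}.\]
The mean curvature is bounded, so $|\Delta\psi|\leq c$ and $\|\nabla^\top\psi\|^2\leq c(\lambda^{-1}+\lambda^{-2})$ at $q$. On the other hand,
\[\tfrac1{4m}=\langle\overline\nabla\psi,\xi\rangle=\langle\nabla^\top\psi,\xi\rangle+\nu\langle\overline\nabla\psi,N\rangle\leq c\,(\|\nabla^\top\psi\|+\nu).\]
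Fixing $\lambda$ large we get $\nu(q)\geq1/c$. This bounds $\ell$, and hence $W_u=\mu/\nu$ on $K$.
\end{proof}

Once the gradient is bounded, the H\"older gradient estimates and Schauder theory~\cite[Ch.~6 and~13]{GT} give interior bounds for the higher derivatives in terms of those of $F$. Our approximating graphs will be provided by the next lemma.

\begin{lemma}\label{lem:gravity}
Let $a,b\in\mathcal C^\infty(M)$ with $b>0$, and let $U\subset M$ be open and relatively compact. There is $u\in\mathcal C^\infty(U)$ such that $H_u=a+bu$.
\end{lemma}

\begin{proof}
By doubling a smooth compact domain that contains $\overline U$ in its interior, and modifying $\df s_M^2$, $\mu$, $Z$, $a$ and $b$ away from $\overline U$, we may assume that $M$ is closed. Let $H_0$ be the mean curvature of the zero section, and consider
\[H_u=s(a+bu)+(1-s)(H_0+u),\qquad s\in[0,1].\]
For $s=0$ there is the solution $u=0$. The linearized operator is elliptic with negative zeroth order coefficient, so it is invertible and the set of $s$ admitting a solution is open. We have $H_u\leq H_0$ at a maximum of $u$ and $H_u\geq H_0$ at a minimum, which bounds $|u|$ independently of $s$. By Lemma~\ref{lem:grad} and the higher order estimates, that set is also closed.
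\end{proof}

To pass from bounds in measure to pointwise bounds we use De Giorgi's iteration.

\begin{lemma}\label{lem:degiorgi}
Let $U_r$, $0<r\leq1$, be concentric Euclidean balls in a chart defined around $\overline U_1$. Given $\Lambda>0$, there is $\varepsilon_0>0$ with the following property. If $u\in\mathcal C^2(U_1)$ and $t_0\in\R$ satisfy $H_u\geq-\Lambda$ on $\{u>t_0\}$ and $|\{u>t_0\}|\leq\varepsilon_0$, then $u\leq t_0+1$ on $U_{1/2}$.
\end{lemma}

\begin{proof}
Put $t_i=t_0+1-2^{-i}$, $r_i=\frac12(1+2^{-i})$ and $m_i=|\{u>t_i\}\cap U_{r_i}|$. Let $v=\theta_{t_i,t_{i+1}}(u)$. Take $\varphi\in\mathcal C^\infty_c(U_{r_i})$ with $0\leq\varphi\leq1$, $\varphi=1$ on $U_{r_{i+1}}$ and $\|\nabla\varphi\|\leq c\,2^i$. By~\eqref{eq:H},
\[\int\varphi\langle X_u,\nabla v\rangle=-\int v\,(\langle X_u,\nabla\varphi\rangle+n\varphi\mu H_u)\leq c\,2^im_i,\]
so~\eqref{eq:basic} gives $\int\|\nabla(\varphi v)\|\leq c\,2^im_i$. The Sobolev inequality yields $m_{i+1}^{(n-1)/n}\leq c\,2^im_i$, with $c$ independent of $i$, $u$ and $t_0$. If $m_0$ is small enough, then $m_i\leq2^{-ni}m_0$ by induction, and the claim follows.
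\end{proof}

\section{Local barriers}\label{sec:barriers}

Our first barriers are small spheres, used as in the work of Concus and Finn~\cite{CF}.

\begin{lemma}\label{lem:spheres}
Let $U\subset M$ be an open set with $\mathcal C^2$ boundary, $K\subset M$ a compact set and $r>0$. There is $\Lambda>0$ such that, for every $p\in K\cap U$ and every $u\in\mathcal C^2(U\cap B_M(p,r))$, there are $q^\pm\in U\cap B_M(p,r)$ with
\[u(q^-)-r\leq u(p)\leq u(q^+)+r,\qquad H_u(q^+)\leq\Lambda,\qquad H_u(q^-)\geq-\Lambda.\]
\end{lemma}

\begin{proof}
Cover $K$ by finitely many charts. As $\partial U$ is $\mathcal C^2$, there is $s\in(0,r)$ such that each $p\in K\cap U$ lies in a coordinate ball $\{|x-x_0|<s\}$ whose closure is contained in $U\cap B_M(p,r)$ and in a fixed compact subset of one of the charts. The spheres $\{|x-x_0|^2+t^2=s^2\}\subset\E$ belong to a compact family, so their mean curvatures are bounded by some $\Lambda$. Let $\omega=(s^2-|x-x_0|^2)^{1/2}$. Since $\omega$ has infinite slope at the boundary of the ball, $u+\omega$ attains its maximum at an interior point $q^+$. Hence $H_u(q^+)\leq H_{-\omega}(q^+)\leq\Lambda$ and $u(p)\leq u(q^+)+s$. Likewise, we take as $q^-$ a minimum point of $u-\omega$.
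\end{proof}

The second barrier is a local version of Serrin's logarithmic barrier~\cite{Ser}, \cite[Ch.~14]{GT}. It will serve for both finite and infinite boundary values.

\begin{lemma}\label{lem:barrier}
Let $H\in\mathcal C^\infty(M)$, and let $S$ be a $\mathcal C^2$ hypersurface with signed distance $d$ such that $H_S\geq H$ near $p\in S$. Given real numbers $a<b$ and any small enough $r_0>0$, there exist $d_0>0$ and a function $\omega$ of class $\mathcal C^2$ on a neighborhood of $K=\{\dist(\cdot,p)\leq r_0,\ 0\leq d\leq d_0\}$ such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $H_\omega>H$ on $K$;
\item $\omega\leq\omega(p)=b$ on $K$;
\item $\omega<a$ at the points of $K$ where $\dist(\cdot,p)=r_0$ or $d=d_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=b-(b-a+1)r_0^{-2}\dist(\cdot,p)^2$ and $\omega=g-\frac1\lambda\log(1+\frac ds)$, where $\lambda\geq1$ and $s>0$ are to be chosen. Item (ii) is clear. Writing $Y=Gg$ and $e=\lambda(s+d)$, we have $G\omega=Y-e^{-1}\nabla d$. Thus $X_\omega(x)=\Psi(x,e(x))$, where
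\[\Psi(x,e)=\frac{-\mu\,(\nabla d-eY)}{\sqrt{\mu^{-2}e^2+\|\nabla d-eY\|^2}}.\]
The field $\Psi$ does not depend on $\lambda$ or $s$. For small $|e|$, it is a smooth function of $(x,\nabla d,e)$, and $\Psi(x,0)=-\mu\nabla d$. Decompose $Y=y\nabla d+Y'$ with $Y'\perp\nabla d$, and let $q=\mu^{-2}+\|Y'\|^2$. Then
\[\langle\Psi,\nabla d\rangle=-\mu\Bigl(1+\frac{qe^2}{(1-ey)^2}\Bigr)^{-1/2},\qquad\text{whence}\qquad\langle\partial_e\Psi,\nabla d\rangle=\mu qe+O(e^2).\]
Using~\eqref{eq:riccati} and $0\leq d\leq e$, we find $e_0,c_1,c_2>0$, independent of $\lambda$ and $s$, such that
\[\Div X_\omega=(\Div_x\Psi)(x,e)+\lambda\langle\partial_e\Psi,\nabla d\rangle\geq n\mu H-c_1e+c_2\lambda e\]
at all points of $K$ where $e\leq e_0$. Fix $\lambda>c_1/c_2$ and $d_0=\frac{e_0}{2\lambda}$. Then (i) holds for all $s\leq d_0$, and (iii) holds if $s$ is so small that $\frac1\lambda\log(1+\frac{d_0}s)>b-a$.
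\end{proof}

\section{The Jenkins--Serrin problem}\label{sec:JS}

From now on, $H\in\mathcal C^\infty(M)$ is fixed.

\begin{definition}\label{def:domain}
A \emph{Jenkins--Serrin domain} is a connected open set $\Omega\subset M$ together with three disjoint, possibly empty, relatively open subsets $A,B,C\subset\partial\Omega$, along which $\partial\Omega$ is a $\mathcal C^2$ hypersurface with $\Omega$ on exactly one side, and such that
\[H_A=H,\qquad H_B=-H,\qquad H_C\geq|H|\]
with respect to $\Omega$. The components of $\Gamma=A\cup B\cup C$ are the \emph{sides} of $\Omega$, and the closed set $V=\partial\Omega\sm\Gamma$ is its \emph{vertex set}.

Given $f\in\mathcal C^0(C)$, the \emph{Jenkins--Serrin problem} asks for $u\in\mathcal C^\infty(\Omega)$ with $H_u=H$ whose limit at $p\in\Gamma$ is $+\infty$ if $p\in A$, is $-\infty$ if $p\in B$, and is $f(p)$ if $p\in C$.
\end{definition}

Reversing the sign of $\xi$ turns $(u,Z,H,f,A,B)$ into $(-u,-Z,-H,-f,B,A)$. The words \emph{by symmetry} will refer to this change. A \emph{test function} is a Lipschitz function on $M$ whose support is compact and disjoint from $V$. A \emph{cutoff} is a test function with values in $[0,1]$.

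\begin{definition}\label{def:thin}
The domain $\Omega$ is \emph{thin} if there are cutoffs $\varphi_j$ that converge pointwise to $1$ on $\Omega\cup\Gamma$ and satisfy $\int_\Omega\mu\|\nabla\varphi_j\|\to0$.
\end{definition}

\begin{lemma}\label{lem:thin}
Assume that $\mathcal H^{n-1}(V)=0$. Then $\Omega$ is thin if it is relatively compact. It is also thin if $M$ is complete and $\liminf_{R\to\infty}\frac1R\int_{\Omega\cap B_M(p,R)}\mu=0$ for some $p\in M$.
\end{lemma}

\begin{proof}
There are compactly supported Lipschitz functions $\psi_j:M\to[0,1]$ with $\psi_j\to1$ on $\overline\Omega$ and $\int_\Omega\mu\|\nabla\psi_j\|\to0$. Indeed, take $\psi_j=1$ on $\overline\Omega$ in the first case, and $\psi_j=1-\theta_{R_j/2,R_j}(\dist(\cdot,p))$ for suitable $R_j\to\infty$ in the second. Cover $V\cap\supp\psi_j$ by finitely many balls $B_M(p_i,r_i)$ centered in this set, with $r_i<\frac1j$ and $\sum r_i^{n-1}$ as small as we wish. Multiplying $\psi_j$ by all the functions $\theta_{2r_i,3r_i}(\dist(\cdot,p_i))$ gives a cutoff and increases the integral by at most $c_j\sum r_i^{n-1}$, where $c_j$ does not depend on the cover.
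\end{proof}

\begin{definition}\label{def:poly}
An \emph{inscribed $H$-polyhedron} is a nonempty open set $P\subset\Omega$ such that $\Sigma=\partial P\cap\Omega$, which may be empty, has the following properties:
\begin{itemize}
\item $\Sigma$ is the closure in $\Omega$ of a smooth hypersurface $\Sigma^\circ$ of locally finite area in $\Omega$ that has $P$ on exactly one side, and $\Sigma\sm\Sigma^\circ$ is closed in $\Omega$ with Hausdorff dimension at most $n-8$ (it is empty if $n\leq7$);
\item $\Sigma$ does not accumulate on $\Gamma$, so each side either lies in $\partial P$ or is disjoint from it;
\item if $S$ is a component of $\Sigma^\circ$ or a side contained in $\partial P$, then $H_S\equiv H$ or $H_S\equiv-H$.
\end{itemize}
For such a set $P$ and a cutoff $\varphi$, we write
\[\alpha_\varphi(P)=\int_{A\cap\partial P}\varphi\mu,\quad\beta_\varphi(P)=\int_{B\cap\partial P}\varphi\mu,\quad\gamma_\varphi(P)=\int_{\partial P}\varphi\mu,\quad h_\varphi(P)=n\int_P\varphi H\mu,\]
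\[\delta^+_\varphi=\gamma_\varphi-2\alpha_\varphi+h_\varphi,\qquad\delta^-_\varphi=\gamma_\varphi-2\beta_\varphi-h_\varphi.\]
If $\Omega$ is thin, we fix $\varphi_j$ as in Definition~\ref{def:thin} and set $\delta^\pm(P)=\limsup_{j\to\infty}\delta^\pm_{\varphi_j}(P)$.
\end{definition}

We omit the subscript in $\alpha,\beta,\gamma,h$ when $\varphi$ is replaced by $1$. If these four integrals converge absolutely, then the inequalities $\delta^\pm(P)>0$ are precisely~\eqref{eq:intro}. We can now state the main theorem.

\begin{theorem}\label{thm:JS}
Let $\Omega$ be a Jenkins--Serrin domain and let $f\in\mathcal C^0(C)$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Assume that $\Omega$ is thin and $C\neq\emptyset$. The Jenkins--Serrin problem is solvable if and only if
\begin{equation}\label{eq:JS}
\delta^+(P)>0\qquad\text{and}\qquad\delta^-(P)>0
\end{equation}
for every inscribed $H$-polyhedron $P$. The solution is unique.
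\item Assume that $\Omega$ is thin and $C=\emptyset$. The problem is solvable if and only if~\eqref{eq:JS} holds for every inscribed $H$-polyhedron $P\neq\Omega$ and $\delta^+(\Omega)=\delta^-(\Omega)=0$. Any two solutions differ by a constant.
\item Assume only that $C\neq\emptyset$. The problem is solvable if, for every inscribed $H$-polyhedron $P$ and each sign, there is a cutoff $\varphi$ with $\delta^\pm_\varphi(P)>\int_P\mu\|\nabla\varphi\|$.
\end{enumerate}
\end{theorem}

We call the conditions in (a) and (b) the \emph{JS-conditions}. Let us first deduce the classical form of the statement. If $n=2$, an \emph{inscribed $H$-polygon} is a connected inscribed $H$-polyhedron such that $\Sigma$ consists of finitely many closed curves and arcs of finite length with endpoints in $V$. Its edges satisfy $\mu\widetilde\kappa_g=\pm2H$, and $\alpha,\beta,\gamma$ are lengths in the $\mu$-metric.

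\begin{corollary}\label{coro:dim2}
Let $n=2$, and let $\Omega$ be a relatively compact Jenkins--Serrin domain with finitely many vertices and finitely many sides, all of finite length. If $C\neq\emptyset$, the problem is solvable if and only if
\[2\alpha(P)<\gamma(P)+2\int_PH\mu\qquad\text{and}\qquad2\beta(P)<\gamma(P)-2\int_PH\mu\]
for all inscribed $H$-polygons $P$. If $C=\emptyset$, it is solvable if and only if this holds for all inscribed $H$-polygons $P\neq\Omega$ and $\alpha(\Omega)-\beta(\Omega)=2\int_\Omega H\mu$.
\end{corollary}

\begin{proof}
The domain is thin by Lemma~\ref{lem:thin}, so it suffices to show that the inequalities for polygons imply those for any polyhedron $P$. This is clear if $\gamma(P)=\infty$. Otherwise, $\Sigma$ is a one-dimensional submanifold of finite length that is closed in $\overline\Omega\sm V$, so its components are closed curves or arcs with endpoints in $V$. Their lengths have a positive lower bound, because $V$ is finite and a loop of bounded curvature with at most one corner cannot be arbitrarily short. Hence $\Sigma$ has finitely many components, and each of them borders exactly one component of $P$. Therefore $P$ is a finite disjoint union of polygons, over which $\alpha,\beta,\gamma,h$ are additive.
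\end{proof}

For $H\equiv0$, this is~\cite[Thm.~6.4]{DMN} without the hypothesis that no two sides with the same infinite value meet at a convex corner. Such a corner prevents solvability~\cite[Prop.~6.7]{DMN}, so that hypothesis is a consequence of the JS-conditions.

\subsection{The flux across the boundary}
Let $X$ be a measurable vector field on $\Omega$ with $\|X\|\leq\mu$, whose distributional divergence is bounded on $K\cap\Omega$ for each compact $K\subset M\sm V$. Define $\zeta_\varepsilon=\theta_{\varepsilon,2\varepsilon}(\dist(\cdot,\partial\Omega))$ on $\Omega$. For any test function $\varphi$, the quantity
\[\int_\Omega\Div(\varphi X)=-\lim_{\varepsilon\to0}\int_\Omega\varphi\langle X,\nabla\zeta_\varepsilon\rangle\]
is bounded by $\int_\Gamma|\varphi|\mu$. Hence there is a measurable function $\sigma:\Gamma\to[-1,1]$, the \emph{flux density} of $X$, such that
\begin{equation}\label{eq:green}
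\int_\Omega\Div(\varphi X)=\int_\Gamma\sigma\varphi\mu,
\end{equation}
cf.~\cite{Anz}. It follows that
\begin{equation}\label{eq:collar}
\lim_{\varepsilon\to0}\int_\Omega\varphi\,\bigl(\mu\|\nabla\zeta_\varepsilon\|\pm\langle X,\nabla\zeta_\varepsilon\rangle\bigr)=\int_\Gamma(1\mp\sigma)\varphi\mu .
\end{equation}
The expression in parentheses on the left-hand side is nonnegative.

\begin{lemma}\label{lem:flux}
Let $u$ solve the Jenkins--Serrin problem, and let $\sigma$ be the flux density of $X_u$.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $\sigma=1$ a.e.\ on $A$ and $\sigma=-1$ a.e.\ on $B$.
\item If $C\neq\emptyset$, then $\int_C(1-\sigma)\mu>0$ and $\int_C(1+\sigma)\mu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it is enough to prove the first claim in each item.

(1) Let $\varphi$ be a cutoff whose support meets $\Gamma$ only in $A$. The functions $v_i=1-\theta_{i,2i}(u)$, extended by zero outside $\Omega$, vanish near $A$ and converge to $\one_\Omega$. Lower semicontinuity of the total variation, together with~\eqref{eq:basic} and~\eqref{eq:green}, gives
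\[\int_A\varphi\mu\leq\liminf_{i\to\infty}\int\varphi\mu\|\nabla v_i\|\leq-\lim_{i\to\infty}\int_\Omega\varphi\langle X_u,\nabla v_i\rangle=\lim_{i\to\infty}\int_\Omega v_i\Div(\varphi X_u)=\int_A\sigma\varphi\mu.\]

(2) Suppose that $\sigma=1$ a.e.\ on $C$. Apply Lemma~\ref{lem:barrier} at $p\in C$ with $a<f(p)<b$, taking $r_0$ so small that $K\subset\Omega\cup C$ and $u>a$ on $K$. Let $v=(\omega-u)^+$ on $K\cap\Omega$ and $v=0$ on the rest of $\Omega$. This function is bounded, locally Lipschitz and not identically zero. Integrating by parts and using~\eqref{eq:mono},
\[\int_\Omega v\zeta_\varepsilon\Div(X_\omega-X_u)\leq\int_\Omega v\langle X_u-X_\omega,\nabla\zeta_\varepsilon\rangle\leq\int_\Omega v\,\bigl(\mu\|\nabla\zeta_\varepsilon\|+\langle X_u,\nabla\zeta_\varepsilon\rangle\bigr).\]
As $\varepsilon\to0$, the right-hand side tends to $0$ by~\eqref{eq:collar}, whereas the left-hand side tends to $n\int v\mu(H_\omega-H)>0$. This is a contradiction.
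\end{proof}

\begin{proposition}\label{prop:necessity}
If $\Omega$ is thin and the problem has a solution $u$, then the JS-conditions hold.
\end{proposition}

\begin{proof}
Let $\eta$ be the outer unit normal of a polyhedron $P$ along $\Sigma^\circ$. Near each point of $\Gamma$, the set $P$ is either empty or equal to $\Omega$. Hence the divergence theorem, \eqref{eq:green} and Lemma~\ref{lem:flux}(1) give
\[h_\varphi(P)+\int_P\langle X_u,\nabla\varphi\rangle=\alpha_\varphi(P)-\beta_\varphi(P)+\int_{C\cap\partial P}\sigma\varphi\mu+\int_\Sigma\varphi\langle X_u,\eta\rangle.\]
Take $\varphi=\varphi_j$. The term with $\nabla\varphi_j$ tends to zero, and we obtain
\[\delta^\pm(P)=\int_\Sigma(\mu\pm\langle X_u,\eta\rangle)+\int_{C\cap\partial P}(1\pm\sigma)\mu\ \in[0,+\infty].\]
If $P\neq\Omega$, then $\Sigma^\circ\neq\emptyset$ and the first integral is positive, since $\|X_u\|<\mu$. If $P=\Omega$, only the second integral remains. It vanishes if $C=\emptyset$, and it is positive otherwise by Lemma~\ref{lem:flux}(2).
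\end{proof}

\subsection{A maximum principle}
The uniqueness statements in Theorem~\ref{thm:JS} follow from the next result.

\begin{proposition}\label{prop:uniqueness}
Let $\Omega$ be thin, and let $u$ and $u'$ be solutions with finite data $f$ and $f'$. If $C\neq\emptyset$ and $f\leq f'$, then $u\leq u'$. If $C=\emptyset$, then $u-u'$ is constant.
\end{proposition}

\begin{proof}
Let $v=\theta_{s,t}(u-u')$, where $s<t$ are arbitrary if $C=\emptyset$, and $0<s<t$ otherwise. Then $v$ vanishes near $C$. The field $Y=X_u-X_{u'}$ is divergence-free, so
\[\int_\Omega\varphi_j\zeta_\varepsilon\langle Y,\nabla v\rangle\leq2\int_\Omega\mu\|\nabla\varphi_j\|-\int_\Omega v\varphi_j\langle Y,\nabla\zeta_\varepsilon\rangle.\]
We bound $-\langle Y,\nabla\zeta_\varepsilon\rangle$ by $\mu\|\nabla\zeta_\varepsilon\|+\langle X_{u'},\nabla\zeta_\varepsilon\rangle$ near $A$, and by $\mu\|\nabla\zeta_\varepsilon\|-\langle X_u,\nabla\zeta_\varepsilon\rangle$ near $B$. By~\eqref{eq:collar} and Lemma~\ref{lem:flux}(1), the last term has nonpositive upper limit as $\varepsilon\to0$. The integrand on the left is nonnegative by~\eqref{eq:mono}. Letting $\varepsilon\to0$ and then $j\to\infty$, we get $\langle Y,\nabla v\rangle=0$ a.e., so $v$ is constant by~\eqref{eq:mono}. This constant is zero if $C\neq\emptyset$. Both claims follow by varying $s$ and $t$.
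\end{proof}

\section{Divergence sets}\label{sec:div}

In this section $\Omega$ is any Jenkins--Serrin domain. Neither thinness nor the JS-conditions are used before Section~\ref{subsec:existence}.

\subsection{An approximating sequence}
The sets $A$, $B$, $C$ are closed in $M\sm V$, so they have disjoint open neighborhoods there. We replace $M$ by the union of $\Omega$ and these neighborhoods. This is harmless, because cutoffs enter Theorem~\ref{thm:JS} only through their restrictions to $\Omega\cup\Gamma$. Now $\partial\Omega=\Gamma$, and $M\sm\overline\Omega$ is the union of three open sets $A^*,B^*,C^*$ whose closures $A^*\cup A$, $B^*\cup B$, $C^*\cup C$ are disjoint.

Let $\rho_A,\rho_B,\rho_C\geq0$ be smooth functions on $M$ that are positive exactly on $A^*,B^*,C^*$, respectively. Extend $f$ continuously to $M$, and choose $f_k\in\mathcal C^\infty(M)$ with $|f_k-f|\leq\frac1k$. Let $M_k$ be an exhaustion of $M$ by relatively compact open sets. Lemma~\ref{lem:gravity} gives $u_k\in\mathcal C^\infty(M_k)$ such that
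\begin{equation}\label{eq:approx}
H_{u_k}=H+\frac{u_k}k+k\bigl(\rho_B-\rho_A+\rho_C\,(u_k-f_k)\bigr).
\end{equation}
This equation is preserved by the symmetry. We write $X_k=X_{u_k}$. Statements about $u_k$ on a compact set are meant for large $k$, and subsequences keep their original indices.

\begin{lemma}\label{lem:approx}
The sequence $\{u_k\}$ has the following properties.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $u_k/k$ is uniformly bounded on $K\cap\Omega$ for each compact set $K\subset M$.
\item Uniformly on compact subsets, $u_k/k\to+\infty$ in $A^*$, $u_k/k\to-\infty$ in $B^*$, and $u_k\to f$ in $C^*$.
\item Along a subsequence, $u_k/k$ converges a.e.\ in $\Omega$ to a function $w$, and $X_k$ converges weakly$^*$ in $L^\infty_{\rm loc}(M)$ to a field $X$. They satisfy $\|X\|\leq\mu$ and $\Div X=n\mu(H+w)$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Omega$ we have $u_k/k=H_{u_k}-H$, so (1) follows from Lemma~\ref{lem:spheres} with $U=\Omega$.

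For (2), apply the same lemma to a compact subset of $A^*$ with small $r$. We get $u_k(q^-)/k\geq k\rho_A(q^-)-\Lambda-H(q^-)$, which tends to $+\infty$ uniformly. In $C^*$ we get
\[\bigl(\tfrac1k+k\rho_C\bigr)(u_k-f_k)\leq\Lambda-H-\tfrac1kf_k\qquad\text{at }q^+,\]
whence $u_k(p)\leq\sup_{B_M(p,r)}f+r+O(\frac1k)$. Since $r$ is arbitrarily small, (2) follows from these bounds and the symmetric ones.

Finally, let $\varphi\geq0$ be a test function supported in $\Omega$. By~\eqref{eq:basic} with $\theta(t)=t/k$,
\[\int\varphi\mu\bigl\|\nabla\tfrac{u_k}k\bigr\|\leq-\int\tfrac{u_k}k\Div(\varphi X_k)+\tfrac1k\int\varphi\kappa,\]
which is bounded by (1). Item (3) follows from compactness in $BV_{\rm loc}(\Omega)$ and~\eqref{eq:H}.
\end{proof}

We pass to this subsequence. By item (1), $X$ has a flux density, which we denote by $\sigma$.

\subsection{Structure of the divergence sets}
The next proposition is the core of the proof. It plays the role of the analysis of divergence lines in~\cite[\S7]{DMN}.

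\begin{proposition}\label{prop:div}
Consider any subsequence of $\{u_k\}$ and real numbers $s_k<t_k$ with $t_k-s_k\to\infty$ and $|s_k|+|t_k|=o(k)$. If $C\neq\emptyset$, assume also that $s_k\to+\infty$. There are a further subsequence and a set $P\subset\Omega$, which is either empty or an inscribed $H$-polyhedron, such that:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item at almost every point of $P$ we have $u_k>s_k$ for large $k$, and at almost every point of $\Omega\sm P$ we have $u_k<t_k$ for large $k$;
\item for every cutoff $\varphi$ (with the convention $\delta^+_\varphi(\emptyset)=0$),
\begin{equation}\label{eq:violation}
\delta^+_\varphi(P)+n\int_\Omega\varphi\mu\,w^+\leq\int_P\mu\|\nabla\varphi\|.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\chi\in\mathcal C^\infty(M)$ equal to $1$ near $\overline{A^*}$ and to $0$ near $\overline{B^*}\cup\overline{C^*}$. Let $\mathcal A$ be the class of functions $v\in BV_{\rm loc}(M)$ with $0\leq v\leq1$ and $v=\chi$ a.e.\ outside $\Omega$. For $v\in\mathcal A$ and a test function $\varphi\geq0$, define
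\[\mathcal J_\varphi(v)=\int_M\varphi\mu|Dv|+\int_\Omega v\Div(\varphi X)-\int_A\sigma\varphi\mu .\]

\emph{Step 1: $\mathcal J_\varphi\geq0$ on $\mathcal A$.} Let $\bar v$ be the trace of $v|_\Omega$ on $\Gamma$. Then
\begin{equation}\label{eq:jump}
\int_M\varphi\mu|Dv|=\int_\Omega\varphi\mu|Dv|+\int_A(1-\bar v)\varphi\mu+\int_{B\cup C}\bar v\varphi\mu .
\end{equation}
We also have
\[\int_\Omega v\Div(\varphi X)\geq\int_\Gamma\sigma\bar v\varphi\mu-\int_\Omega\varphi\mu|Dv|.\]
This follows from~\eqref{eq:green} if $v|_\Omega$ is Lipschitz. The general case follows by strict approximation in $BV$, under which traces converge. Therefore
\[\mathcal J_\varphi(v)\geq\int_A(1-\bar v)(1-\sigma)\varphi\mu+\int_{B\cup C}\bar v(1+\sigma)\varphi\mu\geq0.\]

\emph{Step 2: the limit of the truncations.} Let $v_k=\theta_{s_k,t_k}(u_k)$. By Lemma~\ref{lem:approx}(2), $v_k\to\chi$ pointwise in $M\sm\overline\Omega$. We claim that, for large $k$,
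\begin{equation}\label{eq:sign}
(v_k-\chi)(H_{u_k}-H)\geq-\frac{|s_k|+|t_k|}k\qquad\text{on }\supp\varphi\sm\overline\Omega.
\end{equation}
At a point of $A^*$ where $v_k\neq\chi$, we have $v_k-\chi<0$ and $u_k<t_k$, so $H_{u_k}-H\leq t_k/k$ by~\eqref{eq:approx}. At a point of $B^*\cup C^*$ where $v_k\neq\chi$, we have $v_k-\chi>0$ and $u_k>s_k$. Moreover, $s_k>f_k$ on $C^*\cap\supp\varphi$ for large $k$, so $H_{u_k}-H\geq s_k/k$ at such a point. This proves~\eqref{eq:sign}.

The integral over $M$ of $\Div((v_k-\chi)\varphi X_k)$ vanishes, and $\nabla\chi=0$ outside $\Omega$. Together with~\eqref{eq:basic} and~\eqref{eq:sign}, this gives
\begin{align*}
\int_M\varphi\mu\|\nabla v_k\|&\leq\int_\Omega\varphi\langle X_k,\nabla\chi\rangle-\int_M(v_k-\chi)\Div(\varphi X_k)+\frac1{t_k-s_k}\int_M\varphi\kappa\\
&\leq\int_\Omega\varphi\langle X_k,\nabla\chi\rangle-\int_\Omega(v_k-\chi)\Div(\varphi X_k)+o(1).
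\end{align*}
In the second line we have also used that $(v_k-\chi)(\langle X_k,\nabla\varphi\rangle+n\varphi\mu H)$ tends to zero boundedly outside $\overline\Omega$. By Lemma~\ref{lem:approx}, $\Div(\varphi X_k)$ is uniformly bounded in $\Omega$ and converges weakly$^*$ to $\Div(\varphi X)$ there. Hence $\{v_k\}$ is bounded in $BV_{\rm loc}(M)$, and a subsequence converges a.e.\ to some $v\in\mathcal A$. Lower semicontinuity yields
\[\int_M\varphi\mu|Dv|\leq\int_\Omega\Div(\chi\varphi X)-\int_\Omega v\Div(\varphi X).\]
By~\eqref{eq:green}, this says that $\mathcal J_\varphi(v)\leq0$.

The coarea formula gives $\mathcal J_\varphi(v)=\int_0^1\mathcal J_\varphi(\one_{\{v>s\}})\,\df s$, so the integrand vanishes for almost every $s$ by Step~1. Apply this to a sequence of cutoffs that equal $1$ on the sets of an exhaustion of $M$. We find $s\in(0,1)$ such that $E=\{v>s\}$ satisfies
\begin{equation}\label{eq:calibrated}
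\mathcal J_\varphi(\one_E)=0
\end{equation}
for all of them. As $\mathcal J_\varphi(\one_E)$ is linear in $\varphi$ and nonnegative for $\varphi\geq0$, \eqref{eq:calibrated} holds for every cutoff. Set $P=E\cap\Omega$. Item (1) holds because $v>0$ on $P$ and $v<1$ on $\Omega\sm P$. Dividing its inequalities by $k$, we get
\begin{equation}\label{eq:w}
w\geq0\ \text{ a.e.\ in }P,\qquad w\leq0\ \text{ a.e.\ in }\Omega\sm P.
\end{equation}

\emph{Step 3: $P$ is a polyhedron or is empty, up to a null set.} Let $\one_F\in\mathcal A$ with $E\triangle F\Subset U\Subset M$, and take $\varphi=1$ on $U$. We have $\mathcal J_\varphi(\one_F)\geq\mathcal J_\varphi(\one_E)$, and $(\one_F-\one_E)w\leq0$ by~\eqref{eq:w}. Thus the term with $w$ can be dropped:
\begin{equation}\label{eq:min}
\Per(E,U)+n\int_{E\cap U}H\mu\leq\Per(F,U)+n\int_{F\cap U}H\mu .
\end{equation}
In particular, $E$ is locally almost minimizing in $\Omega$, and we choose the representative given by Lemma~\ref{lem:reg}. By the first variation and elliptic regularity, the regular part $\Sigma^\circ$ of $\Sigma=\partial P\cap\Omega$ is smooth, and $H_{\Sigma^\circ}=-H$ with respect to $P$.

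Now let $p\in B\cup C$, so that $H_\Gamma\geq-H$ near $p$. We work in a small ball $U$ around $p$, where $E\subset\Omega$. Let $F$ be any set of finite perimeter with $E\triangle F\Subset U$. The divergence theorem for $\mu\nabla d$, where $d$ is the signed distance to $\Gamma$, gives $\Per(\Omega,U)\leq\Per(F\cup\Omega,U)+\Lambda|(F\sm\Omega)\cap U|$ for a constant $\Lambda$. By submodularity of the perimeter,
\[\Per(F\cap\Omega,U)\leq\Per(F,U)+\Lambda|E\triangle F|.\]
Replacing $E$ by $F\cap\Omega$ inside $U$ is allowed in~\eqref{eq:min}, so $E$ is almost minimizing in $U$.

Suppose that $p\in\partial E$. Then $p$ is regular by Lemma~\ref{lem:reg}. In suitable coordinates $(x',x_n)$ centered at $p$, we can write $\Omega=\{x_n>g_0(x')\}$ and $E=\{x_n>g(x')\}$, where $g_0\in\mathcal C^2$, $g\in\mathcal C^1$, $g\geq g_0$ and $g(0)=g_0(0)$. On $\{g>g_0\}$, the function $g$ is smooth and its graph $S$ satisfies $H_S+H=0$, while $H_\Gamma+H\geq0$. Subtracting, we see that $g-g_0$ is a positive supersolution there of a linear uniformly elliptic equation with bounded coefficients. If this set accumulated at $0$, it would contain a ball whose boundary passes through a zero of $g-g_0$. Hopf's lemma~\cite[Lemma~3.4]{GT} would give $\nabla(g-g_0)\neq0$ at that zero, which is impossible for a nonnegative $\mathcal C^1$ function. Hence $E=\Omega$ near $p$. Inward variations in~\eqref{eq:min} then give $H_\Gamma\leq-H$ near $p$, so that $H_\Gamma=-H$ there.

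Near a point of $A$, the complement of $E$ lies in $\Omega$ and satisfies~\eqref{eq:min} with $-H$ in place of $H$. Since $H_A=H$, the same argument applies to the complement. We conclude that $\Sigma$ does not accumulate on $\Gamma$, and that all the requirements of Definition~\ref{def:poly} are met if $P\neq\emptyset$.

\emph{Step 4: the inequality.} By~\eqref{eq:jump}, $\int_M\varphi\mu|D\one_E|=\gamma_\varphi(P)-2\alpha_\varphi(P)+\int_A\varphi\mu$. Hence~\eqref{eq:calibrated} reads
\[\delta^+_\varphi(P)+n\int_P\varphi\mu w+\int_A(1-\sigma)\varphi\mu=-\int_P\langle X,\nabla\varphi\rangle.\]
Now~\eqref{eq:violation} follows from~\eqref{eq:w}, $\sigma\leq1$ and $\|X\|\leq\mu$.
\end{proof}

\subsection{Existence of solutions}\label{subsec:existence}

\begin{proof}[Proof of the existence in Theorem~\ref{thm:JS}]
Assume the conditions in (a), (b) or (c). If $\Omega$ is thin, taking $\varphi=\varphi_j$ in~\eqref{eq:violation} gives $\delta^+(P)\leq-n\int_\Omega\mu w^+$. In case (c), inequality~\eqref{eq:violation} contradicts the hypothesis unless $P=\emptyset$. In all cases, any set $P$ given by Proposition~\ref{prop:div} satisfies
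\begin{equation}\label{eq:dichotomy}
P=\emptyset,\qquad\text{or else}\qquad C=\emptyset,\quad P=\Omega\quad\text{and}\quad\delta^+(P)=0.
\end{equation}

\emph{Step 1: normalization.} Take $s_k=\sqrt k$ and $t_k=2\sqrt k$. Both alternatives in~\eqref{eq:dichotomy} force $w^+=0$ a.e., and hence $w=0$ a.e.\ by symmetry. If $C\neq\emptyset$, set $c_k=0$. If $C=\emptyset$, fix a ball $O\Subset\Omega$ and let $c_k$ be a median of $u_k$ on $O$, so that $\{u_k\leq c_k\}$ and $\{u_k\geq c_k\}$ each contain at least half the volume of $O$. Since $u_k/k\to0$ a.e.\ in $\Omega$, we have $c_k=o(k)$. Put $\widetilde u_k=u_k-c_k$.

\emph{Step 2: bounds in measure.} We claim that, for every compact set $K\subset\Omega$,
\begin{equation}\label{eq:measure}
\lim_{t\to\infty}\limsup_{k\to\infty}|\{\widetilde u_k>t\}\cap K|=0.
\end{equation}
Otherwise, there are $\varepsilon>0$ and increasing indices $k_i\geq i^2$ such that $|\{\widetilde u_{k_i}>2i\}\cap K|\geq\varepsilon$. Apply Proposition~\ref{prop:div} with $s_{k_i}=c_{k_i}+i$ and $t_{k_i}=c_{k_i}+2i$. Along the resulting subsequence, the points where $u_k>t_k$ infinitely often have volume at least $\varepsilon$, so $P\neq\emptyset$. If $C=\emptyset$, the points where $u_k\leq c_k<s_k$ infinitely often have volume at least $\frac12|O|$, so $P\neq\Omega$. This contradicts~\eqref{eq:dichotomy}.

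\emph{Step 3: pointwise bounds.} Let $p\in\Omega\cup B\cup C$, and let $U_1$ be a small coordinate ball around $p$ whose closure is disjoint from $\overline{A^*}$. By~\eqref{eq:approx}, if $t_0\geq1+\sup_{U_1}|f|$, then
\[H_{\widetilde u_k}\geq H+\frac{c_k}k\geq-\Lambda\qquad\text{on }\{\widetilde u_k>t_0\}\cap U_1,\]
where $\Lambda$ does not depend on $k$ or $t_0$. Up to a set of arbitrarily small volume, $U_1$ is covered by compact subsets of $\Omega$, $B^*$ and $C^*$. By~\eqref{eq:measure} and Lemma~\ref{lem:approx}(2), we can therefore fix $t_0$ such that $|\{\widetilde u_k>t_0\}\cap U_1|\leq\varepsilon_0$ for large $k$. Lemma~\ref{lem:degiorgi} shows that $\widetilde u_k$ is uniformly bounded from above on a neighborhood of $p$ in $M$. By symmetry, it is uniformly bounded from below near each point of $\Omega\cup A\cup C$.

In $\Omega$ we have $H_{\widetilde u_k}=H+\frac1k(c_k+\widetilde u_k)$. By Lemma~\ref{lem:grad} and the higher order estimates, a subsequence of $\widetilde u_k$ converges smoothly on compact subsets of $\Omega$ to a function $u$ with $H_u=H$.

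\emph{Step 4: boundary values.} Let $p\in A\cup C$. Take $b\in\R$ and $\varepsilon>0$, subject only to $b+2\varepsilon<f(p)$ if $p\in C$. Choose a small neighborhood $U$ of $p$ and $a<b$ such that, on $U$, we have $\widetilde u_k\geq a$, $\rho_B=0$, and $f>b+2\varepsilon$ wherever $\rho_C>0$. Since $H_\Gamma\geq H$ near $p$, Lemma~\ref{lem:barrier} gives a barrier $\omega$ on a set $K\subset U$. For small $d_1>0$, properties (i) and (iii) persist on
\[K'=\{\dist(\cdot,p)\leq r_0,\ -d_1\leq d\leq d_0\}\subset U,\]
and $\omega<b+\varepsilon$ on $K'$. The set $K'\cap\{d=-d_1\}$ is compact in $A^*$ or in $C^*$, so $\widetilde u_k>b+\varepsilon$ on it for large $k$ by Lemma~\ref{lem:approx}(2). Together with (iii), this gives $\omega<\widetilde u_k$ on $\partial K'$.

Suppose that $\omega-\widetilde u_k$ has a positive maximum on $K'$, necessarily at an interior point $q$. Then $\widetilde u_k(q)<b+\varepsilon$. The last term in~\eqref{eq:approx} is thus nonpositive at $q$, and
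\[0<\min_{K'}(H_\omega-H)\leq H_{u_k}(q)-H(q)\leq\frac{c_k+b+\varepsilon}k.\]
This is impossible for large $k$. Hence $u\geq\omega$ on $K\cap\Omega$, and $\liminf_{x\to p}u(x)\geq b$. Varying $b$, we conclude that $u\to+\infty$ on $A$ and $\liminf u\geq f$ on $C$. By symmetry, $u\to-\infty$ on $B$ and $\limsup u\leq f$ on $C$.
\end{proof}

\section{Examples and further remarks}\label{sec:ex}

\subsection{Reduction to product spaces}
Set $\widetilde g=\mu^{2/(n-1)}\df s_M^2$ and $\widetilde H=\mu^{-1/(n-1)}H$. Replacing $(\df s_M^2,\mu,H)$ by $(\widetilde g,1,\widetilde H)$ does not change $\alpha_\varphi$, $\beta_\varphi$, $\gamma_\varphi$, $h_\varphi$ or $\int\mu\|\nabla\varphi\|$. By the first variation formula, it multiplies $H_S$ by $\mu^{-1/(n-1)}$. Neither $Z$ nor $f$ appears in the JS-conditions, so we obtain the following consequence.

\begin{corollary}\label{coro:transfer}
Over a thin domain, the Jenkins--Serrin problem in $\E$ with mean curvature $H$ and finite data $f$ is solvable if and only if the problem in the Riemannian product $(M,\widetilde g)\times\R$ with mean curvature $\widetilde H$ and zero finite data is solvable.
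\end{corollary}

For instance, ideal geodesic polygons in a Hadamard surface with curvature bounded above by a negative constant have finite area, so they are thin. Each ideal Scherk graph of~\cite{CR,GR} therefore has a counterpart in every Killing submersion with that $\mu$-metric, however fast the bundle curvature grows.

It is asked in~\cite[\S2.1]{DMN} whether a global minimal section always exists over a non-compact base. Slices of a product are minimal, so the choice $\Omega=M$ and $H\equiv0$ gives a partial answer.

\begin{corollary}
If $M$ is connected and complete, and $\liminf_{R\to\infty}\frac1R\int_{B_M(p,R)}\mu=0$, then $\pi$ has a global minimal section, which is unique up to vertical translations.
\end{corollary}

\subsection{Scherk hypersurfaces in Heisenberg groups}
Consider $H\equiv0$ in $\R^n\times\R$ and the simplex $T=\{x_1,\dots,x_n>0,\ \sum x_i<1\}$. Let $A$ be its slanted facet, with outer unit normal $\eta_A$, and let $C$ be the union of the other open facets, with $f=0$. For any inscribed polyhedron $P$ with outer normal $\eta$, we have $\delta^-(P)=\gamma(P)>0$. The divergence theorem for the constant field $\eta_A$ gives
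\[\delta^+(P)=\int_{\partial P\sm A}(1+\langle\eta_A,\eta\rangle).\]
If this vanished, $\one_P$ would depend only on $\sum x_i$. Then $\partial P$ would contain an open piece of $C$, where $\langle\eta_A,\eta\rangle=-n^{-1/2}>-1$, a contradiction. So the problem over $T$ has a solution.

Odd reflections in the coordinate hyperplanes extend this solution to the cross-polytope $Q=\{\sum|x_i|<1\}$ minus a closed set of dimension $n-2$. Closed sets of zero $\mathcal H^{n-1}$-measure are removable for the minimal surface equation~\cite{Simon}, so we get a solution over $Q$. By Corollary~\ref{coro:transfer}, every Killing submersion over $\R^n$ with $\mu\equiv1$ contains a minimal graph over $Q$ with value $+\infty$ on the facets where $x_1\cdots x_n>0$ and $-\infty$ on the others. This applies to the Heisenberg groups $\mathrm{Nil}_{2m+1}$, where $n=2m$, although for $m\geq2$ these reflections do not lift to isometries.

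\subsection{Sharpness of the growth condition}
Uniqueness fails without thinness, as linear functions on a half-plane show. The next example shows that the existence criterion fails too, already for linear growth. No criterion that is independent of $f$ can hold in that generality.

\begin{proposition}\label{prop:sharp}
There are a complete surface $M$ and a Jenkins--Serrin domain $\Omega\subset M$ for $H\equiv0$ in $M\times\R$, with $|\Omega\cap B_M(p,R)|=O(R)$ and discrete vertex set, such that the problem is solvable for some continuous data and unsolvable for others.
\end{proposition}

\begin{proof}
Let $M=\R^2$ with the metric $g^2\df x^2+\df y^2$, where $g=(1+\sin^2y)^{1/2}$. Inscribing a fine enough broken geodesic in the curve $y=\varepsilon e^{-x^2}$, with $\varepsilon$ small, we obtain a locally finite broken geodesic $\{y=b(x)\}$ such that $0<b<\frac\pi2$ and
\begin{equation}\label{eq:excess}
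\int_\R\Bigl(\sqrt{1+\sin^2b+(b')^2}-1\Bigr)\df x\leq1.
\end{equation}
Let $\Omega=\{b(x)<y<\pi\}$. Let $A$ be the geodesic $\{y=\pi\}$, and let $C$ be the broken geodesic minus its vertices. The function $u_0=\log\tan\frac y2$ satisfies $X_{u_0}=g^{-1}\partial_y$, which is divergence-free. Hence it solves the problem with $f=u_0|_C$.

Suppose that $u$ solves the problem with $f=x^2$. For large $t$, put
\[v=e^{-u^+/t},\qquad\varphi=e^{-|x|/t},\qquad\psi=\varphi v,\qquad I_t=\int_\R e^{-(|x|+x^2)/t}\df x=O(\sqrt t).\]
Inequality~\eqref{eq:basic} gives $\|\nabla v\|\leq-\langle X_u,\nabla v\rangle+v/t$. Multiply it by $\zeta_\varepsilon$ and by a cutoff, integrate by parts, and let $\varepsilon\to0$. Then let the cutoff tend to $\varphi$ in $W^{1,1}(\Omega)$, which is possible because $V$ is discrete and $\varphi$ decays exponentially. Since $v=0$ on $A$ and $\|\nabla\varphi\|\leq\varphi/t$, we get
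\[\int_\Omega\|\nabla\psi\|\leq\int_C\psi+\frac3t\int_\Omega\psi.\]
Here $\int_C\psi\leq I_t+1$ by~\eqref{eq:excess}. Integrating in $y$ from $A$ gives $\int_\Omega\psi\leq\sqrt2\,\pi\int_\Omega\|\nabla\psi\|$. As $I_t=o(t)$, it follows that
\[\int_\Omega\|\nabla\psi\|\leq I_t+1+o(1)\qquad\text{as }t\to\infty.\]
On the other hand, $g\|\nabla\psi\|=(\psi_x^2+g^2\psi_y^2)^{1/2}\geq|\psi_y|+\frac{\sin y}g|\psi_x|$ by the Cauchy--Schwarz inequality. The function $\psi$ vanishes on $A$ and tends to $0$ as $x\to\pm\infty$, so
\[\int_\Omega\|\nabla\psi\|\geq I_t+2\int_{\pi/2}^\pi\frac{\sin y}g\,\psi(0,y)\,\df y=I_t+\frac\pi2+o(1).\]
Thus $\frac\pi2\leq1$, a contradiction.
\end{proof}

The data $u_0|_C$ also show that the condition in Theorem~\ref{thm:JS}(c), which implies solvability for all $f$, is not necessary for solvability with a given $f$ on general domains.

\end{document}
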